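\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{assumption}{Assumption (P)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Pen}{\operatorname{Pen}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Approximate admissibility of penalized least squares estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study by how much a penalized least squares estimator of a Gaussian mean can be improved
uniformly over $\R^n$. For an arbitrary penalty we construct a prior by a Kullback--Leibler
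projection of the maximized penalized likelihood onto the set of Gaussian mixtures, and
compare the estimator with the resulting Bayes rule. For every nonnegative convex penalty and
in every dimension, we show that no estimator reduces the quadratic risk to less than $7/9$ of
its value at all points. The same prior gives the constant $5/8$ for all weighted quadratic
losses. The general bound of Chen, Guntuboyina \& Zhang (2017) is about $6\cdot10^{-6}$, and
on constrained parameter sets no constant above $1/2$ is possible. We also show that $7/9$
cannot be replaced by $0.99$, and obtain an additive bound with leading constant one for
nonconvex penalties.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many estimators in high-dimensional regression minimize a residual sum of squares plus a
penalty. Ridge regression, the Lasso (Tibshirani, 1996), total variation denoising and model
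selection with complexity penalties (Birg\'e \& Massart, 2001) are all of this type. Their
theory is mostly phrased in terms of oracle inequalities and minimax rates. From the point of
view of classical decision theory, however, they are usually inadmissible. Indeed, an
admissible estimator of a Gaussian mean is generalized Bayes (Brown, 1971) and hence smooth,
whereas already soft thresholding is not. It is natural to ask how serious this defect is.

Chatterjee (2014) proved that least squares over a closed convex set $\Theta\subseteq\R^n$ is
admissible up to a universal constant. That is, there is $c>0$ such that every competing
estimator has at least $c$ times the risk of least squares at some point of $\Theta$. Chen,
Guntuboyina \& Zhang (2017) extended this result to convex penalties and studied the best value
of $c$. They showed that it lies between about $6\cdot10^{-6}$ and $1/2$, and left its
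determination open. See also Kur, Putterman \& Rakhlin (2023) for another approach to
Chatterjee's theorem. A constant of order $10^{-6}$ says little about any particular
procedure, since it leaves room for a competitor that is better everywhere by five orders of
magnitude.

In this paper we consider the problem for the full parameter space $\Theta=\R^n$, which is the
usual setting for the Lasso and other penalized estimators. The existence of some constant is
easier here than under constraints, and the issue is its size. We prove that the best constant
lies between $7/9$ and $0.99$. Thus, whatever the convex penalty and the dimension, the risk
cannot be cut by $23\%$ at all points. In particular, the barrier $1/2$ is caused by
constraints on the parameter and not by penalization. We do not find the exact constant for
$\R^n$, and we do not improve the bounds for constrained parameter sets.

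The proof is based on a special prior. We exponentiate the optimal value of the penalized
criterion, temper it, and take the Gaussian mixture closest to it in Kullback--Leibler
divergence. The first order condition of this projection ties the bias of the Bayes rule to
that of the penalized estimator. The second order condition bounds the posterior covariance
from below in terms of the estimator's degrees of freedom. The ingredients are classical: the
normalized maximum likelihood of Shtarkov (1987), information projections (Csisz\'ar, 1975),
the optimality conditions for channel capacity under a cost (Smith, 1971; Blahut, 1972), and the
use of the information inequality for proving admissibility (Hodges \& Lehmann, 1951). To our
knowledge, they have not been combined in this way before.

Section \ref{sec:setup} describes the setup and the prior. Section \ref{sec:main} contains a
general lower bound for the Bayes risk, its consequences for convex penalties, and an
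application to the Lasso. Weakly convex penalties and constrained parameter sets are discussed
in Section \ref{sec:ext}. The proofs are collected in the Appendix.

\section{Penalized least squares and an associated prior}\label{sec:setup}

\subsection{Notation and preliminaries}\label{subsec:notation}

We observe
\begin{equation}\label{eq:model}
Y=\theta+Z,\qquad Z\sim N(0,I),
\end{equation}
where $\theta\in\R^n$ is unknown. A known noise level other than one is reduced to
(\ref{eq:model}) by rescaling. The penalized least squares estimator is
\begin{equation}\label{eq:pls}
\hth(y)\in\arg\min_{x\in\R^n}\Big\{\tfrac12\|y-x\|^2+\Pen(x)\Big\}.
\end{equation}
We impose the following assumption throughout.

\begin{assumption}
The penalty $\Pen:\R^n\to[0,\infty]$ is lower semicontinuous and is finite at some point.
\end{assumption}

Convexity is not required unless stated. Some lower bound on the penalty is necessary, since a
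linear penalty adds a constant bias of any size. Under Assumption (P) the minimum in
(\ref{eq:pls}) is attained, and the minimizer is unique for almost all $y$ (see Lemma
\ref{lem:reg} in the Appendix). Denote the minimal value by
$$
V(y)=\min_{x\in\R^n}\Big\{\tfrac12\|y-x\|^2+\Pen(x)\Big\}.
$$

For an estimator $T$, possibly randomized, and a positive semidefinite matrix $W$, let
$$
R(T,\theta)=\E_\theta\|T-\theta\|^2,\qquad
R_W(T,\theta)=\E_\theta(T-\theta)^tW(T-\theta).
$$
For symmetric matrices, $M_1\preceq M_2$ means that $M_2-M_1$ is positive semidefinite.

Regressing $\hth(Y)$ linearly on the noise gives
$$
\hth(\theta+Z)-\theta=-b(\theta)+A(\theta)Z+\xi,
$$
where
$$
b(\theta)=\theta-\E\,\hth(\theta+Z),\qquad A(\theta)=\E\,\hth(\theta+Z)Z^t,
$$
and the residual $\xi$ is centered and uncorrelated with $Z$. Let $N(\theta)=\E\,\xi\xi^t$.
The matrix $A(\theta)$ is symmetric and positive semidefinite by Lemma \ref{lem:reg}, and its
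trace is the number of degrees of freedom of $\hth$. We call $N(\theta)$ the {\em nonlinear
variance}; it vanishes for affine estimators. The risk matrix of $\hth$ is then
\begin{equation}\label{eq:decomp}
\bR(\theta)=\E_\theta(\hth-\theta)(\hth-\theta)^t=b(\theta)b(\theta)^t+A(\theta)^2+N(\theta).
\end{equation}

Let $\cP$ be the set of priors on $\R^n$ with finite second moment and let $\varphi$ be the
density of $N(0,I)$. For $\Pi\in\cP$ denote by
$$
p_\Pi(y)=\int\varphi(y-\theta)\,d\Pi(\theta)
$$
the marginal density of $Y$, and by $m(y)$ and $\Sigma(y)$ the posterior mean and covariance.
Put
$$
b_\Pi(\theta)=\theta-\E\,m(\theta+Z),\qquad C(\theta)=\E\,\Sigma(\theta+Z),\qquad
\bB=\int C(\theta)\,d\Pi(\theta).
$$
Thus $\bB$ is the Bayes risk matrix and $B=\tr\bB$ is the Bayes risk. Since the posterior mean
is optimal for every quadratic loss, any estimator $T$ satisfies
\begin{equation}\label{eq:bayes}
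\int R_W(T,\theta)\,d\Pi(\theta)\ \ge\ \tr(W\bB).
\end{equation}
Taking $T=Y$ shows that $\bB\preceq I$.

\subsection{Construction of the prior}\label{subsec:prior}

A Bayes rule in the model (\ref{eq:model}) has the form $m(y)=y+\nabla\log p_\Pi(y)$ (Brown,
1971). The penalized estimator has the similar form $\hth(y)=y+\nabla\log e^{-V(y)}$, where
$e^{-V}$ is proportional to the maximized penalized likelihood. If $e^{-V}$ were a multiple of a
Gaussian mixture, $\hth$ would be a Bayes rule. In general it is not, and we look for the
closest mixture instead.

For $0<\kappa\le1$ and $0<\eta<1$ define the probability density
\begin{equation}\label{eq:q}
q(y)\ \propto\ \exp\Big\{-\kappa V(y)-\frac{\eta}{2}\|y\|^2\Big\}
\end{equation}
and let
\begin{equation}\label{eq:proj}
\Pi_{\kappa,\eta}\in\arg\min_{\Pi\in\cP}\KL(p_\Pi,q),\qquad
\KL(p,q)=\int p\log\frac pq .
\end{equation}
The parameter $\eta$ only ensures that the minimum is attained, and it will tend to zero. The
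exponent $\kappa$ is more important. Taking $\kappa<1$ spreads the prior, which increases the
Bayes risk and makes the nonlinear variance of $\hth$ a smaller part of it.

\section{Main results}\label{sec:main}

We first describe the Bayes rule for the prior (\ref{eq:proj}) and derive a lower bound for its
risk that holds for any penalty. We then specialize to convex penalties and bound the
admissibility constant from both sides.

\subsection{General lower bound for the Bayes risk}\label{subsec:general}

\begin{theorem}\label{th:general}
Let Assumption (P) hold, and let $0<\kappa\le1$ and $0<\eta<1$. The minimum in (\ref{eq:proj})
is attained, and any minimizer $\Pi=\Pi_{\kappa,\eta}$ has the following properties.
\begin{enumerate}
\item The quantity $\delta=\eta\,(\int\|\theta\|^2d\Pi)^{1/2}$ satisfies
\begin{equation}\label{eq:delta}
\delta^2\le\eta\,\Big(2n\log\frac2\eta+4\,\E V(Z)\Big).
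\end{equation}
In particular, $\delta\to0$ as $\eta\to0$.
\item For $\Pi$-almost every $\theta$,
\begin{equation}\label{eq:match}
b_\Pi(\theta)=\kappa\,b(\theta)+\eta\,\theta,\qquad
C(\theta)\succeq\kappa A(\theta)+(1-\kappa-\eta)I .
\end{equation}
\item The average risk matrix of $\hth$ satisfies
\begin{equation}\label{eq:master}
\kappa^2\int\bR\,d\Pi\ \preceq\ \int\big\{C-C^2+\kappa^2(A^2+N)\big\}\,d\Pi+(\delta+\delta^2)I .
\end{equation}
\end{enumerate}
\end{theorem}

For $\kappa=1$ and small $\eta$, (\ref{eq:match}) says that on the support of the prior the
Bayes rule has essentially the same bias as $\hth$ and at least as many degrees of freedom. Of
the three terms in (\ref{eq:decomp}), a competitor can therefore hope to save only the last
one.

\begin{corollary}\label{cor:additive}
Under Assumption (P), every estimator $T$ satisfies
$$
\sup_{\theta\in\R^n}\big\{R(T,\theta)-R(\hth,\theta)+\tr N(\theta)\big\}\ \ge\ 0 .
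$$
\end{corollary}

Corollary \ref{cor:additive} applies to complexity penalties and to least squares over
arbitrary closed sets. For quadratic penalties $N=0$, and it shows that the risk cannot be
lowered everywhere by a fixed positive amount, in agreement with the theory of admissible linear
estimators (Cohen, 1966).

\subsection{Risk bounds for convex penalties}\label{subsec:convex}

For a convex penalty the map $y\mapsto\hth(y)$ is nonexpansive (Moreau, 1965). This allows one
to bound $N$ in terms of $A$, and hence, by (\ref{eq:match}), in terms of $C$.

\begin{theorem}\label{th:convex}
Let $\Pen$ be convex and satisfy Assumption (P). For $\kappa=7/8$ and all sufficiently small
$\eta$, the prior $\Pi=\Pi_{\kappa,\eta}$ satisfies
\begin{equation}\label{eq:convex}
\int R(\hth,\theta)\,d\Pi(\theta)\le\frac97\,B
\qquad\text{and}\qquad
\int\bR(\theta)\,d\Pi(\theta)\preceq\frac85\,\bB .
\end{equation}
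\end{theorem}

Thus a convex penalized estimator is nearly Bayes, with respect to a single prior, for all
quadratic losses at once. Together with (\ref{eq:bayes}) this immediately gives the main result
of the paper.

\begin{corollary}\label{cor:adm}
Let $\Pen$ be convex and satisfy Assumption (P), and let $T$ be any estimator.
\begin{enumerate}
\item There exists $\theta\in\R^n$ such that $R(T,\theta)\ge\frac79\,R(\hth,\theta)$.
\item For every $W\succeq0$ there exists $\theta\in\R^n$ such that
$R_W(T,\theta)\ge\frac58\,R_W(\hth,\theta)$.
\end{enumerate}
\end{corollary}

\subsection{The admissibility constant}\label{subsec:constant}

Define
$$
c^*=\inf_{n\ge1}\ \inf_{\Pen}\ \inf_T\ \sup_{\theta\in\R^n}\frac{R(T,\theta)}{R(\hth,\theta)},
$$
where $\Pen$ ranges over convex functions from $\R^n$ to $[0,\infty)$. This is the constant of
Chen, Guntuboyina \& Zhang (2017) with the parameter set fixed to be the whole space. Corollary
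\ref{cor:adm} gives $c^*\ge7/9$. The next theorem shows that some loss in the constant is
unavoidable.

\begin{theorem}\label{th:upper}
For every $n\ge2500$ there is a convex penalty $\Pen:\R^n\to[0,\infty)$ for which the
James--Stein estimator $T$ satisfies $R(T,\theta)\le0.99\,R(\hth,\theta)$ for all
$\theta\in\R^n$. Consequently,
$$
\frac79\ \le\ c^*\ \le\ 0.99 .
$$
\end{theorem}

We add three remarks on these results.

\medskip
\noindent{\bf Remark 1.} The Bayes risk enters the proof in two ways. It is the average of the
squared bias plus the variance of the Bayes rule, and it is also the average of $\tr C(\theta)$.
The information inequality bounds the variance from below by $\tr C(\theta)^2$. Subtracting the
two expressions bounds the average squared bias by the average of $\tr(C-C^2)$. The prior
(\ref{eq:proj}) is what allows this bound to be transferred from the Bayes rule to $\hth$.

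\medskip
\noindent{\bf Remark 2.} Convexity is used only in Lemma \ref{lem:var}, which bounds the
variance of a nonexpansive gradient map in terms of its mean Jacobian. We do not claim that this
lemma is sharp, and we have not tried to optimize the example in Theorem \ref{th:upper}.

\medskip
\noindent{\bf Remark 3.} Like any admissibility statement, Corollary \ref{cor:adm} does not
exclude large improvements on a part of the parameter space. In particular, the point $\theta$
in it need not be sparse. For $\kappa<1$, (\ref{eq:match}) forces $B\ge(1-\kappa-\eta)n$.

\subsection{Example: Lasso and related estimators}\label{subsec:lasso}

Consider the regression model $Y=X\beta+\sigma Z$ with known $\sigma$ and an arbitrary
$n\times p$ design matrix $X\ne0$, where $p$ may exceed $n$. Let
$$
\widehat\beta\in\arg\min_{\beta\in\R^p}\Big\{\tfrac12\|Y-X\beta\|^2+P(\beta)\Big\},
$$
where $P:\R^p\to[0,\infty)$ is convex and the minimum is attained. This covers the Lasso, the
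group Lasso, the elastic net, and total variation and nuclear norm penalties, with any fixed
values of the tuning parameters.

On the column space of $X$ define $\Pen(\theta)=\inf\{P(\beta):X\beta=\theta\}$. This function is
finite, nonnegative and convex. The fit $X\widehat\beta$ is the estimator (\ref{eq:pls}) with
this penalty, applied to the projection of $Y$ on the column space. The orthogonal component of
$Y$ is independent of this projection, and its distribution does not depend on $\beta$. It can
serve a competitor only as a randomization. By Corollary \ref{cor:adm}, for any estimator $T$ of
$X\beta$ there exists $\beta\in\R^p$ such that
$$
\E_\beta\|T-X\beta\|^2\ \ge\ \frac79\ \E_\beta\|X\widehat\beta-X\beta\|^2 .
$$
If $X$ has full column rank, every quadratic loss for $\beta$ is a quadratic loss for $X\beta$.
The same conclusion then holds with the constant $5/8$ for the error
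$\|\widehat\beta-\beta\|^2$, for prediction at new design points, and for any single
coefficient. None of these bounds depends on $n$, $p$, the design or the tuning parameters.

\section{Possible extensions}\label{sec:ext}

\subsection{Weakly convex penalties}\label{subsec:weak}

Suppose that Assumption (P) holds and that $\Pen(x)+\rho\|x\|^2/2$ is convex for some
$0\le\rho<1$. The criterion in (\ref{eq:pls}) is then $(1-\rho)$-strongly convex, so $\hth$ is
Lipschitz with constant $L=1/(1-\rho)$. Lemma \ref{lem:var} covers this case. In Step 1 of the
proof of Theorem \ref{th:convex} the coefficient $5\kappa/12$ is replaced by $5L\kappa/12$. For
$\kappa$ close to one, the left-hand side of (\ref{eq:scalar}) is then at most $(1+5L/12)c$.
Letting first $\eta\to0$ and then $\kappa\uparrow1$, we find that the first part of Corollary
\ref{cor:adm} holds with any constant smaller than $12/(12+5L)$.

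\subsection{Constrained parameter sets}\label{subsec:constr}

Let $\Theta$ be a nonempty closed convex set, and let $\Pen$ be zero on $\Theta$ and infinite
elsewhere. Then $\hth$ is the least squares estimator studied by Chatterjee (2014), and
Corollary \ref{cor:adm} applies to it. Hence a competitor whose risk is below $7/9$ of the risk
of least squares throughout $\Theta$ must lose this advantage at some point outside $\Theta$,
where the constraint is misspecified.

One cannot require this point to lie in $\Theta$. For $\Theta=[-a,a]$ and $a\to0$, the risk of
least squares is $(1+o(1))(a^2+\theta^2)$ uniformly on $\Theta$, while the estimator $T=0$ has
risk $\theta^2$. The ratio is thus at most $1/2+o(1)$. If the minimization in (\ref{eq:proj}) is
restricted to priors on $\Theta$, the second order condition in (\ref{eq:match}) is lost at
boundary points. Our argument therefore does not decide whether $1/2$ is the exact constant for
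constrained parameter sets.

\section*{Appendix}

We use the following standard fact about Gaussian smoothing. Suppose that $u:\R^n\to\R$ is
locally Lipschitz and that $u$ and $\nabla u$ grow at most polynomially. Then
$\bar u(\theta)=\E\,u(\theta+Z)$ is infinitely differentiable, and
\begin{equation}\label{eq:smooth}
\nabla\bar u(\theta)=\E\,\nabla u(\theta+Z)=\E\,u(\theta+Z)Z,\qquad
\nabla^2\bar u(\theta)=\E\,\nabla u(\theta+Z)Z^t .
\end{equation}
We start with two lemmas. The identities for the posterior moments in the first one are well
known (Brown, 1971; Hatsell \& Nolte, 1971).

\begin{lemma}\label{lem:reg}
Let Assumption (P) hold and let $\Pi\in\cP$.
\begin{enumerate}
\item The function $\psi(y)=\frac12\|y\|^2-V(y)$ is finite and convex, and
$\hth(y)=\nabla\psi(y)=y-\nabla V(y)$ for almost all $y$. The functions $V$ and $\|\hth\|^2$ grow
at most quadratically, and $A(\theta)$ is symmetric and positive semidefinite.
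\item The function $\log p_\Pi$ is smooth, $\nabla\log p_\Pi(y)=m(y)-y$ and
$\nabla m(y)=\Sigma(y)$. The functions $|\log p_\Pi|$, $\|m\|^2$ and $\tr\Sigma$ grow at most
quadratically, and $\E\,m(\theta+Z)Z^t=C(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x_0$ with $\Pen(x_0)<\infty$. The criterion in (\ref{eq:pls}) is lower semicontinuous and
coercive, so it has a minimizer, and
$$
0\le\tfrac12\|y-\hth(y)\|^2\le V(y)\le\tfrac12\|y-x_0\|^2+\Pen(x_0).
$$
This gives the growth bounds. The function
$\psi(y)=\max_x\{x^ty-\frac12\|x\|^2-\Pen(x)\}$ is convex, and every maximizer is a subgradient
of $\psi$ at $y$. A finite convex function is locally Lipschitz and differentiable almost
everywhere, so $\hth=\nabla\psi$ almost everywhere. By (\ref{eq:smooth}), $A$ is the Hessian of
the convex function $\bar\psi$.

The formulas for $\nabla\log p_\Pi$ and $\nabla m$ follow by differentiating under the integral
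sign. By Jensen's inequality,
$$
-\tfrac12\int\|y-\theta\|^2d\Pi(\theta)\ \le\ \log p_\Pi(y)+\tfrac n2\log(2\pi)\ \le\ 0 .
$$
The posterior is obtained from $\Pi$ by reweighting with a decreasing function of
$\|y-\theta\|^2$. Hence the posterior mean of $\|y-\theta\|^2$ does not exceed its prior mean,
that is,
$$
\|m(y)-y\|^2+\tr\Sigma(y)\le\int\|y-\theta\|^2d\Pi(\theta).
$$
The last claim follows by applying (\ref{eq:smooth}) to the coordinates of $m$.
\end{proof}

The next lemma uses the Hermite expansion, as in the variance inequalities of Houdr\'e \& Kagan
(1995).

\begin{lemma}\label{lem:var}
Let Assumption (P) hold and suppose that $\hth$ is Lipschitz with constant $L$. Then, for every
$\theta$,
$$
A^2+N\preceq LA\qquad\text{and}\qquad \tr(A^2+N)\le\frac{5L}{12}\tr A+\frac23\tr A^2 .
$$
\end{lemma}

\begin{proof}
Let $F(z)=\hth(\theta+z)$. Since $F$ is the Lipschitz gradient of a convex function, its
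Jacobian $H(z)$ exists almost everywhere, is symmetric, and satisfies $0\preceq H\preceq LI$.
Hence $H^2\preceq LH$. Moreover, $\E H(Z)=A$ by (\ref{eq:smooth}). For any vector $v$, the
Gaussian Poincar\'e inequality gives
$$
v^t(A^2+N)v=\operatorname{Var}(v^tF(Z))\le\E\|H(Z)v\|^2\le L\,v^tAv,
$$
which is the first claim.

Let $F_k$ be the component of degree $k$ in the Hermite expansion of $F$, and put
$w_k=\E\|F_k(Z)\|^2$. Then
$$
w_1=\tr A^2,\qquad\sum_{k\ge2}w_k=\tr N,\qquad\sum_{k\ge1}kw_k=\E\tr H(Z)^2\le L\tr A .
$$
The even part $\frac12\{F(z)+F(-z)\}$ consists of the components of even degree, and its
Jacobian is $\frac12\{H(z)-H(-z)\}$. The trace of a product of two positive semidefinite
matrices is nonnegative, so
$$
2w_2\le\tfrac14\,\E\tr\{H(Z)-H(-Z)\}^2\le\tfrac12\,\E\tr H(Z)^2\le\tfrac L2\tr A .
$$
Therefore
$$
\tr N\le\frac13\sum_{k\ge2}kw_k+\frac{w_2}3\le\frac13\big(L\tr A-\tr A^2\big)+\frac L{12}\tr A .
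$$
Adding $\tr A^2$ to both sides proves the second claim.
\end{proof}

\subsection*{Proof of Theorem \ref{th:general}}

The proof has four steps. By Lemma \ref{lem:reg}, $|\log(p_\Pi/q)|$ grows at most
quadratically for each $\Pi\in\cP$, so all the integrals below are finite.

\medskip
\noindent{\em Step 1. Existence and the moment bound.}
Let $\Pi\in\cP$ satisfy
\begin{equation}\label{eq:sublevel}
\KL(p_\Pi,q)\le\KL(\varphi,q).
\end{equation}
The right-hand side is the value of the criterion at the point mass at zero. Put
$$
M=\int\|y\|^2p_\Pi(y)\,dy=n+\int\|\theta\|^2d\Pi(\theta).
$$
The differential entropy of $p_\Pi$ is at most that of $N(0,(M/n)I)$, which exceeds the entropy
of $\varphi$ by $\frac n2\log(M/n)$. Since $V\ge0$ and $\kappa\le1$, (\ref{eq:q}) and
(\ref{eq:sublevel}) imply
$$
\frac\eta2(M-n)\le\frac n2\log\frac Mn+\E V(Z).
$$
Applying the inequality $\log x\le\eta x/2+\log(2/\eta)-1$ with $x=M/n$ and using $\eta<1$, we
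get
\begin{equation}\label{eq:moment}
\eta M\le2n\log\frac2\eta+4\,\E V(Z).
\end{equation}

A minimizing sequence $\Pi_j$ for (\ref{eq:proj}) may be taken to satisfy (\ref{eq:sublevel}).
By (\ref{eq:moment}) it has bounded second moments, so a subsequence converges weakly to some
$\Pi\in\cP$. Along this subsequence $p_{\Pi_j}\to p_\Pi$ pointwise. Fatou's lemma, applied to
the nonnegative functions $p_{\Pi_j}\log(p_{\Pi_j}/q)-p_{\Pi_j}+q$, shows that $\Pi$ is a
minimizer. Every minimizer satisfies (\ref{eq:sublevel}), and (\ref{eq:delta}) follows from
(\ref{eq:moment}).

\medskip
\noindent{\em Step 2. The variational inequality.}
Let $\Pi$ be a minimizer, $p=p_\Pi$ and $K=\KL(p,q)$. Define
$$
G(\theta)=\E\log\frac{p(\theta+Z)}{q(\theta+Z)} .
$$
Fix $\theta\in\R^n$. For $0<s\le1$, the density $p_s=(1-s)p+s\,\varphi(\cdot-\theta)$ is the
marginal of a prior in $\cP$. Hence
$$
\int\frac1s\Big\{p_s\log\frac{p_s}q-p\log\frac pq\Big\}\,dy\ \ge\ 0 .
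$$
By convexity of $x\log x$, the integrand decreases as $s\downarrow0$ to the function
$\{\varphi(\cdot-\theta)-p\}\{1+\log(p/q)\}$. Both this limit and the integrand at $s=1$ are
integrable, so dominated convergence gives $G(\theta)\ge K$. On the other hand,
$\int G\,d\Pi=K$ by Fubini's theorem. Thus $\Pi$-almost every $\theta$ is a global minimum point
of $G$ over $\R^n$.

\medskip
\noindent{\em Step 3. First and second order conditions.}
By Lemma \ref{lem:reg}, for almost all $y$,
$$
\nabla\log\frac{p(y)}{q(y)}=m(y)-y+\kappa\{y-\hth(y)\}+\eta y .
$$
It follows from (\ref{eq:smooth}) that $G$ is smooth, with
\begin{align*}
\nabla G(\theta)&=-b_\Pi(\theta)+\kappa\,b(\theta)+\eta\,\theta,\\
\nabla^2G(\theta)&=C(\theta)-I+\kappa\{I-A(\theta)\}+\eta I .
\end{align*}
At a minimum point the gradient vanishes and the Hessian is positive semidefinite. This is
(\ref{eq:match}).

\medskip
\noindent{\em Step 4. The bias.}
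Fix a unit vector $v$. The coordinates of $Z$ are orthonormal and have mean zero, and
$\E\,m(\theta+Z)Z^t=C(\theta)$. Hence Bessel's inequality gives
$$
\E\big[v^t\{m(\theta+Z)-\theta\}\big]^2\ \ge\ \{v^tb_\Pi(\theta)\}^2+v^tC(\theta)^2v .
$$
The integral of the left-hand side with respect to $\Pi$ is the average posterior variance of
$v^t\theta$, that is, $\int v^tC(\theta)v\,d\Pi$. Therefore
$$
\tau^2:=\int(v^tb_\Pi)^2\,d\Pi\ \le\ \int v^t(C-C^2)v\,d\Pi\ \le\ \frac14,
$$
where the last inequality holds because $C-C^2\preceq\frac14I$. By the first relation in
(\ref{eq:match}) and Minkowski's inequality,
$$
\kappa^2\int(v^tb)^2\,d\Pi\ \le\ (\tau+\delta)^2\ \le\ \int v^t(C-C^2)v\,d\Pi+\delta+\delta^2 .
$$
Together with (\ref{eq:decomp}) this gives (\ref{eq:master}). \qed

\subsection*{Proof of Corollary \ref{cor:additive}}

Take $\kappa=1$. By (\ref{eq:match}), $0\preceq A\preceq C+\eta I$ almost everywhere with respect
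to $\Pi$. The ordered eigenvalues of these matrices satisfy the same inequalities, so
$\tr A^2\le\tr(C+\eta I)^2$. Taking the trace in (\ref{eq:master}) and using $B\le n$, we obtain
$$
\int\{R(\hth,\theta)-\tr N(\theta)\}\,d\Pi\ \le\ B+n(2\eta+\eta^2+\delta+\delta^2).
$$
By (\ref{eq:bayes}), $B\le\int R(T,\theta)\,d\Pi$. The supremum in the corollary is therefore at
least $-n(2\eta+\eta^2+\delta+\delta^2)$, which tends to zero as $\eta\to0$. \qed

\subsection*{Proof of Theorem \ref{th:convex}}

Since $\Pen$ is convex, $\hth$ is nonexpansive (Moreau, 1965), and Lemma \ref{lem:var} applies
with $L=1$. Let $\kappa=7/8$, $\eta<1/8$ and $\eps=1-\kappa-\eta>0$. By (\ref{eq:match}),
\begin{equation}\label{eq:AC}
0\preceq\kappa A\preceq C-\eps I
\end{equation}
almost everywhere with respect to $\Pi$. In particular $\bB\succeq\eps I$, so the remainder in
(\ref{eq:master}) satisfies
\begin{equation}\label{eq:rem}
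(\delta+\delta^2)I\preceq\eps^{-1}(\delta+\delta^2)\,\bB .
\end{equation}
As $\eta\to0$, we have $\eps\to1/8$ and $\eps^{-1}(\delta+\delta^2)\to0$.

\medskip
\noindent{\em Step 1. The quadratic risk.}
Comparing ordered eigenvalues in (\ref{eq:AC}) gives $\kappa^2\tr A^2\le\tr(C-\eps I)^2$. Hence,
by Lemma \ref{lem:var},
$$
\kappa^2\tr(A^2+N)\le\frac{5\kappa}{12}\tr(C-\eps I)+\frac23\tr(C-\eps I)^2 .
$$
For every $c\ge0$, the inequality between the arithmetic and geometric means yields
\begin{equation}\label{eq:scalar}
\begin{split}
c-c^2+\frac{5\kappa}{12}(c-\eps)+\frac23(c-\eps)^2
&=\Big(1+\frac{5\kappa}{12}-\frac{4\eps}3\Big)c-\frac{c^2}3-\frac{\eps(5\kappa-8\eps)}{12}\\
&\le\Big(1+\frac{5\kappa}{12}-\frac{4\eps}3-\frac13\sqrt{\eps(5\kappa-8\eps)}\Big)c .
\end{split}
\end{equation}
We apply (\ref{eq:scalar}) to the eigenvalues of $C(\theta)$ and take the trace in
(\ref{eq:master}). In view of (\ref{eq:rem}),
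$$
\limsup_{\eta\to0}\ \frac1B\int R(\hth,\theta)\,d\Pi\ \le\
\frac{64}{49}\Big(\frac{115}{96}-\frac{\sqrt3}8\Big)=\frac{230-24\sqrt3}{147}<1.282<\frac97 .
$$

\medskip
\noindent{\em Step 2. The risk matrix.}
By Lemma \ref{lem:var} and (\ref{eq:AC}),
$\kappa^2(A^2+N)\preceq\kappa^2A\preceq\kappa(C-\eps I)$. Therefore
$$
C-C^2+\kappa^2(A^2+N)\ \preceq\ (1+\kappa)C-C^2-\kappa\eps I\ \preceq\
\big(1+\kappa-2\sqrt{\kappa\eps}\big)\,C .
$$
By (\ref{eq:master}) and (\ref{eq:rem}), $\int\bR\,d\Pi\preceq\gamma_\eta\bB$, where
$$
\gamma_\eta=\kappa^{-2}\big\{1+\kappa-2\sqrt{\kappa\eps}+\eps^{-1}(\delta+\delta^2)\big\}
\ \longrightarrow\ \frac{120-16\sqrt7}{49}<1.586<\frac85
$$
as $\eta\to0$. Both inequalities in (\ref{eq:convex}) thus hold for all sufficiently small
$\eta$. \qed

\subsection*{Proof of Theorem \ref{th:upper}}

We add a small oscillation to a linear shrinkage rule. Let
$$
g(y)=\frac{y^2}4-\frac{\cos4y}{32},\qquad y\in\R,
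$$
so that $g''(y)=(1+\cos4y)/2\in[0,1]$. Let $g^*$ be the convex conjugate of $g$, and put
$$
h(x)=g^*(x)-\frac{x^2}2+\frac1{32}.
$$
Since $g$ is convex and $g'$ is nonexpansive, $h$ is convex. Since $|g(y)-y^2/4|\le1/32$, we have
$|g^*(x)-x^2|\le1/32$, so $h$ is finite and nonnegative. For $\Pen(x)=\sum_{i=1}^nh(x_i)$, the
$i$-th coordinate of $\hth(y)$ maximizes $xy_i-g^*(x)$ over $x$. It therefore equals
$$
g'(y_i)=\frac{y_i}2+\frac{\sin4y_i}8 .
$$
A direct calculation gives the risk of a coordinate with mean $\mu$:
$$
r(\mu)=\frac{1+\mu^2}4+\frac{1-e^{-32}\cos8\mu}{128}+\frac{e^{-8}}8\,(4\cos4\mu-\mu\sin4\mu).
$$
The second term exceeds $0.0078$. The third is at least $-5\cdot10^{-5}(5+\mu^2)$, because
$e^{-8}/8<5\cdot10^{-5}$ and $4+|\mu|\le5+\mu^2$. Hence $r(\mu)\ge a_0+a_1\mu^2$ with
$a_0=0.2575$ and $a_1=0.2499$. Put $s=\|\theta\|^2/n$. Since $a_0+a_1s\ge2\sqrt{a_0a_1s}$ and
$1+s\ge2\sqrt s$,
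\begin{equation}\label{eq:lowR}
R(\hth,\theta)\ \ge\ n(a_0+a_1s)\ \ge\ 4\sqrt{a_0a_1}\,\frac{ns}{1+s}\ \ge\ 1.014\,\frac{ns}{1+s}.
\end{equation}

For $n\ge3$, the estimator $T=\{1-(n-2)/\|Y\|^2\}Y$ of James \& Stein (1961) satisfies the
standard bound (see Casella \& Hwang, 1982)
$$
R(T,\theta)\ \le\ 2+\frac{(n-2)\|\theta\|^2}{n-2+\|\theta\|^2}\ \le\ 2+\frac{ns}{1+s}.
$$
Combining it with (\ref{eq:lowR}) and $R(\hth,\theta)\ge na_0$, we obtain for $n\ge2500$
$$
\frac{R(T,\theta)}{R(\hth,\theta)}\ \le\ \frac1{1.014}+\frac2{0.2575\,n}\ <\ 0.99 .
$$
This gives $c^*\le0.99$. The lower bound on $c^*$ follows from Corollary \ref{cor:adm}. \qed

\begin{thebibliography}{99}

\bibitem{BM} Birg\'e, L. \& Massart, P. (2001). Gaussian model selection.
{\em J. Eur. Math. Soc.} {\bf 3}, 203--268.

\bibitem{Bl} Blahut, R.E. (1972). Computation of channel capacity and rate-distortion functions.
{\em IEEE Trans. Inform. Theory} {\bf 18}, 460--473.

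\bibitem{Br} Brown, L.D. (1971). Admissible estimators, recurrent diffusions, and insoluble
boundary value problems. {\em Ann. Math. Statist.} {\bf 42}, 855--903.

\bibitem{CH} Casella, G. \& Hwang, J.T. (1982). Limit expressions for the risk of James--Stein
estimators. {\em Canad. J. Statist.} {\bf 10}, 305--309.

\bibitem{Ch} Chatterjee, S. (2014). A new perspective on least squares under convex constraint.
{\em Ann. Statist.} {\bf 42}, 2340--2381.

\bibitem{CGZ} Chen, X., Guntuboyina, A. \& Zhang, Y. (2017). A note on the approximate
admissibility of regularized estimators in the Gaussian sequence model.
{\em Electron. J. Stat.} {\bf 11}, 4746--4768.

\bibitem{Co} Cohen, A. (1966). All admissible linear estimates of the mean vector.
{\em Ann. Math. Statist.} {\bf 37}, 458--463.

\bibitem{Cs} Csisz\'ar, I. (1975). $I$-divergence geometry of probability distributions and
minimization problems. {\em Ann. Probab.} {\bf 3}, 146--158.

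\bibitem{HN} Hatsell, C.P. \& Nolte, L.W. (1971). Some geometric properties of the likelihood
ratio. {\em IEEE Trans. Inform. Theory} {\bf 17}, 616--618.

\bibitem{HL} Hodges, J.L. \& Lehmann, E.L. (1951). Some applications of the Cram\'er--Rao
inequality. {\em Proc. Second Berkeley Symp. Math. Statist. Probab.}, 13--22.

\bibitem{HK} Houdr\'e, C. \& Kagan, A. (1995). Variance inequalities for functions of Gaussian
variables. {\em J. Theoret. Probab.} {\bf 8}, 23--30.

\bibitem{JS} James, W. \& Stein, C. (1961). Estimation with quadratic loss.
{\em Proc. Fourth Berkeley Symp. Math. Statist. Probab.} {\bf 1}, 361--379.

\bibitem{KPR} Kur, G., Putterman, E. \& Rakhlin, A. (2023). On the variance, admissibility, and
stability of empirical risk minimization. {\em Adv. Neural Inf. Process. Syst.} {\bf 36}.

\bibitem{Mo} Moreau, J.-J. (1965). Proximit\'e et dualit\'e dans un espace hilbertien.
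{\em Bull. Soc. Math. France} {\bf 93}, 273--299.

\bibitem{Sh} Shtarkov, Yu.M. (1987). Universal sequential coding of single messages.
{\em Probl. Inf. Transm.} {\bf 23}, 175--186.

\bibitem{Sm} Smith, J.G. (1971). The information capacity of amplitude- and variance-constrained
scalar Gaussian channels. {\em Inform. Control} {\bf 18}, 203--219.

\bibitem{Ti} Tibshirani, R. (1996). Regression shrinkage and selection via the lasso.
{\em J. Roy. Statist. Soc. Ser. B} {\bf 58}, 267--288.

\end{thebibliography}

\end{document}
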